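\documentclass[12pt]{article}
\usepackage[letterpaper,textwidth=468pt,textheight=630pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\gl}{\lie{gl}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
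\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The flag manifolds with invariant spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flag manifolds $G/L$ that carry a nonzero $G$-invariant spinor are classified, for every compact simple Lie group $G$ and every centralizer $L$ of a torus. For each classical series the answer consists of a parity condition and a linear bound on the largest blocks of $L$; for the exceptional groups it is a list of 26 spaces. When $G=\SU(n)$, the dimension of the space of invariant spinors is identified with an intersection number on a Lagrangian Grassmannian.
\end{abstract}

\section*{Introduction}

This paper answers a question raised at the end of \cite{AS}: which flag manifolds have invariant spinors? Such spinors are parallel for the canonical connection, and they are a standard source of explicit solutions of spinorial field equations \cite{Agricola}. They have been determined on spheres \cite{AHL} and on projective spaces \cite{AH}. Artacho and Semmelmann \cite{AS} settled their existence on the \emph{full} flag manifolds $G/T$, and showed by examples that other adjoint orbits of $G$ can behave quite differently. Conti and Salamon \cite{CS} then proved that the invariant spinors on $\SU(n)/T$, for $n$ odd, form a space whose dimension is the number $\RT(n)$ of labelled regular tournaments. For general flag manifolds, the existence of a spin structure was studied in \cite{AC}, and weight multiplicities of the spin module in \cite{FM}.

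Let $G$ be compact, simple and simply connected, and let $L\ne G$ be the centralizer of a torus. Our main result (Theorems \ref{thm:A}, \ref{thm:BCD} and \ref{thm:exc}) is that \emph{$G/L$ has a nonzero $G$-invariant spinor if and only if it appears in Table \ref{tab:main}}. Flag manifolds of semisimple groups are products of these, and the spaces of invariant spinors multiply. The result therefore covers all adjoint orbits of compact Lie groups.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
$G$ & $L$, up to covering & parity & size\\
\midrule
$\SU(n)$ & $\mathrm S(\prod\U(a_i))$ & $a_i\equiv n \bmod 2$ & $a_1+2a_2\le n$\\
$\Spin(2n+1)$ & $\prod\U(a_i)\times\SO(2m+1)$ & $a_i$ even & $3a_1\le 2n+2$\\
$\Sp(n)$ & $\prod\U(a_i)\times\Sp(m)$ & $a_i$ odd, & $3a_1\le 2n-1$\\[-3pt]
&& $\binom{n+1}2\equiv\binom{m+1}2\bmod 2$\\
$\Spin(2n)$ & $\prod\U(a_i)\times\SO(2m)$, $m\ne1$ & $a_i$ odd, & $3a_1\le 2n+1$,\\[-3pt]
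&& $\binom n2\equiv\binom m2\bmod 2$ & equality if $k=1$\\
\midrule
$G_2$ & \multicolumn{3}{l}{$\varnothing$}\\
$F_4$ & \multicolumn{3}{l}{$\varnothing,\ A_2,\ \tilde A_2,\ C_3$}\\
$E_6$ & \multicolumn{3}{l}{$\varnothing,\ A_2,\ 2A_2,\ A_4,\ D_4$}\\
$E_7$ & \multicolumn{3}{l}{$3A_1,\ A_2{+}3A_1,\ A_3{+}A_1,\ A_3{+}A_2{+}A_1,\ A_5$, each containing $\alpha_2,\alpha_5,\alpha_7$}\\
$E_8$ & \multicolumn{3}{l}{$\varnothing,\ A_2,\ 2A_2,\ A_4,\ A_4{+}A_2,\ A_6,\ D_4,\ D_4{+}A_2,\ D_5,\ D_5{+}A_2,\ E_6$}\\
\bottomrule
\end{tabular}
\caption{The flag manifolds with invariant spinors. The unitary blocks of $L$ have sizes $a_1\ge\dots\ge a_k\ge1$. For exceptional $G$, the root system of $L$ is shown, with simple roots numbered as in \cite{Bourbaki}.}\label{tab:main}
\end{table}

When $L$ is a torus, one only has to count zero weights. The invariant spinors then have a basis of pure ones, corresponding to almost complex structures with trivial canonical bundle \cite{CS}. Neither fact survives in general. There are obstructions that parity does not detect, and there are invariant spinors on spaces with no such almost complex structure (Example \ref{ex:three}). Our method is to enlarge one block of $L$ at a time. Under skew Howe duality this becomes multiplication by a section of a line bundle, which is injective. We are left with spaces whose blocks are small, and on these the spinors are built from tournaments whose vertices are the blocks.

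Section \ref{sec:spin} sets up the representation theory. Section \ref{sec:A} treats $\SU(n)$, and extends the count of \cite{CS} to all partial flags as the solution of a Schubert problem (Theorem \ref{thm:count}). Sections \ref{sec:reduce} and \ref{sec:tour} deal with the orthogonal and symplectic groups, and Section \ref{sec:exc} with the exceptional ones. No computer calculation is needed.

\section{The spin module}\label{sec:spin}

Lie algebras will be complexified, and modules will be finite-dimensional and completely reducible. Write $\lie g=\lie n^*\op\lie l\op\lie n$, where $\lie n$ is the sum of the positive root spaces outside $\lie l$. For any $\lie l$-module $U$, the spin module of $U\op U^*$ is
\[\Delta(U)=\La^\bullet U\ot(\det U)^{-1/2}.\]
The square root always makes sense for a Lie algebra. The character of $\Delta(U)$ is the product of $e^{\beta/2}+e^{-\beta/2}$ over the weights $\beta$ of $U$. Hence $\Delta(U)$ is self-dual, it depends only on $U\op U^*$, and $\Delta(U\op U')=\Delta(U)\ot\Delta(U')$. Put
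\[\Xi(G/L)=\Delta(\lie n)^{\lie l}.\]
If $G/L$ is spin, this is its space of invariant spinors, for any invariant metric. For a connected subgroup $K$ of maximal rank, we likewise write $\Xi(G/K)$ for the invariants in the spin module of $\lie g/\lie k$.

Let $\rho_G$ and $\rho_L$ be the half-sums of positive roots. We call $G/L$ \emph{admissible} if $\rho_G-\rho_L$ lies in the root lattice of $G$.

\begin{lemma}\label{lem:adm}
If $\Xi(G/L)\ne0$ then $G/L$ is admissible. An admissible flag manifold is spin.
\end{lemma}
\begin{proof}
The weight of $\det\lie n$ is $2(\rho_G-\rho_L)$, so every weight of $\Delta(\lie n)$ is congruent to $\rho_L-\rho_G$ modulo the root lattice. This proves the first statement. In the admissible case $\rho_G-\rho_L$ is a character of $L$, so the canonical bundle has a square root.
\end{proof}

\begin{lemma}\label{lem:fib}
Let $H\subset K\subset G$ be connected subgroups of maximal rank.
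\begin{enumerate}
\item If $\lie g/\lie k=U\op U^*$ with $\det U$ trivial, then $\Xi(G/K)\ne0$.
\item If $\Xi(G/K)$ and $\Xi(K/H)$ are nonzero, so is $\Xi(G/H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $\La^0U$ is a trivial summand of $\Delta(U)$. In the second, the spin module of $\lie g/\lie h$ is the tensor product of those of $\lie g/\lie k$ and $\lie k/\lie h$.
\end{proof}

Let $W$ have dimension $w$. Given integers $p_i$ between $0$ and $w$, denote by
\[W(p_1,\dots,p_a)\]
the irreducible $\GL(W)$-module whose highest weight is the sum of those of the $\La^{p_i}W$. If $\dim V=a$, skew Howe duality \cite[Theorem 4.1.1]{Howe} can be written
\begin{equation}\label{howe}
\Delta(V\ot W)=\bigoplus_\nu V_\nu\ot W[\nu],\qquad
W[\nu]=W\big(\tfrac w2+\nu_1,\dots,\tfrac w2+\nu_a\big)\ot(\det W)^{-a/2}.
\end{equation}
Here $V_\nu$ is the $\gl(V)$-module of highest weight $\nu$, and the sum is over
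\[\tfrac w2\ge\nu_1\ge\dots\ge\nu_a\ge-\tfrac w2,\qquad \nu_i\in\tfrac w2+\Z.\]
We set $W[\nu]=0$ for all other $\nu$.

The next two lemmas are standard. In both, $\lie h$ is a reductive Lie algebra acting on $W$.

\begin{lemma}\label{lem:cartan}
If $W(q_1,\dots,q_b)$ contains a one-dimensional $\lie h$-module $\chi$, then the $\lie h$-module $W(p_1,\dots,p_a)\ot\chi$ embeds in $W(p_1,\dots,p_a,q_1,\dots,q_b)$.
\end{lemma}
\begin{proof}
By the Borel--Weil theorem, the three $\GL(W)$-modules are the spaces of sections of two line bundles and of their product over the variety of full flags. Multiplication by a nonzero section is injective.
\end{proof}

\begin{lemma}\label{lem:gram}
Suppose that $\lie h$ preserves a bilinear form $\beta$ on $W^*$.
\begin{enumerate}
\item If $\beta$ is nondegenerate on some subspace of dimension $p$, then $W(p,p)$ has a nonzero invariant. When $\beta$ is symmetric and nondegenerate, this holds for all $p$.
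\item If $\beta$ is symplectic and $p$ is even, then $W(p)$ has a nonzero invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $W(p,p)$ consists of the polynomial functions of $f_1,\dots,f_p\in W^*$ that are multiplied by $(\det g)^2$ when $g\in\GL(p)$ acts on the $p$-tuple. The Gram determinant $\det(\beta(f_i,f_j))$ is such a function. For the second statement, take $\beta^{p/2}\in\La^pW$.
\end{proof}

We shall also use Parthasarathy's formula \cite{Par}. If $G/L$ is symmetric, then $\Delta(\lie n)$ is the sum of the irreducible modules with highest weights $s-\rho_L$, each occurring once, where $s$ runs over the $L$-dominant elements of the Weyl orbit of $\rho_G$.

\section{Unitary flags}\label{sec:A}

Let $G=\SU(n)$ and $\C^n=V_1\op\dots\op V_k$, where $k\ge2$ and the dimensions of the \emph{blocks} $V_i$ are $a_1\ge\dots\ge a_k$. Then $\lie n=\bigoplus_{i<j}V_i\ot V_j^*$. Scalars act trivially, so we may replace $\lie l$ by $\bigoplus\gl(V_i)$. We write $\Xi(a_1,\dots,a_k)$ for $\Xi(G/L)$; the order of the arguments is immaterial, and zeros are ignored.

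On the $i$th block, the coordinates of $\rho_G-\rho_L$ equal $\frac12\big(\sum_{j>i}a_j-\sum_{j<i}a_j\big)$. Admissibility therefore means that $a_i\equiv n\bmod2$ for all $i$.

\begin{lemma}\label{lem:Anec}
If $\Xi(a_1,\dots,a_k)\ne0$ then $a_1+2a_2\le n$.
\end{lemma}
\begin{proof}
Put $w=n-a_1-a_2$. As a module for $\gl(V_1)\op\gl(V_2)$, the spin module is a sum of copies of
\[\Delta(V_1\ot V_2^*)\ot\Delta\big((V_1\op V_2)\ot\C^w\big).\]
An invariant requires some summand $(V_1)_\nu\ot V_2^*[\nu]$ of the first factor to be dual to a submodule of the second. In the second factor, all coordinates of all weights have absolute value at most $w/2$.

If $\nu_1=a_2/2$, this gives $a_2\le w$. Otherwise all the integers $a_2/2+\nu_i$ are less than $a_2$. The highest weight of $V_2^*[\nu]$ then has a coordinate of absolute value $a_1/2$, so that $a_2\le a_1\le w$.
\end{proof}

The following step drives the induction.

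\begin{lemma}\label{lem:Astep}
Suppose that $a_1\ge2$ and $n-a_1=2h$, where $h$ is an integer with $h\ge a_2$. Then
\[\dim\Xi(a_1,a_2,\dots,a_k)\ge\dim\Xi(a_1-2,a_2,\dots,a_k).\]
\end{lemma}
\begin{proof}
Let $W=V_2\op\dots\op V_k$, and let $\lie l',\lie n'$ refer to these blocks alone. Taking $\gl(V_1)$-invariants in \eqref{howe} gives
\[\Xi(a_1,\dots,a_k)=\Big(W(\underbrace{h,\dots,h}_{a_1})\ot(\det W)^{-a_1/2}\ot\Delta(\lie n')\Big)^{\lie l'}.\]
By Lemma \ref{lem:cartan}, it suffices to find a nonzero $\lie l'$-invariant in $W(h,h)\ot\det W^*$.

Let $z$ act on the summands $V_j^*$ of $W^*$ by distinct scalars, and consider the function
\[(f_1,\dots,f_h)\longmapsto f_1\we\dots\we f_h\we zf_1\we\dots\we zf_h\in\det W^*.\]
It belongs to $W(h,h)\ot\det W^*$, and it is invariant because $z$ commutes with $\lie l'$. Choose a basis $e_1,\dots,e_{2h}$ of $W^*$ by listing bases of the blocks in succession. No block has dimension greater than $h$, so $e_i$ and $e_{i+h}$ have different eigenvalues. The function is therefore nonzero at $f_i=e_i+e_{i+h}$.
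\end{proof}

\begin{theorem}\label{thm:A}
The space $\Xi(a_1,\dots,a_k)$ is nonzero if and only if $a_i\equiv n\bmod2$ for all $i$ and $a_1+2a_2\le n$.
\end{theorem}
\begin{proof}
Necessity follows from Lemmas \ref{lem:adm} and \ref{lem:Anec}. For sufficiency, we use induction on $n$.

A tournament on the blocks determines the module $U=\bigoplus_{i\to j}V_i\ot V_j^*$. If the blocks have equal size and the tournament is regular, then $\det U$ is trivial and Lemma \ref{lem:fib} applies. This settles the case $a_1=1$, in which $n$ is odd, and the case of three equal blocks.

In all other cases we apply Lemma \ref{lem:Astep}. The sizes $a_1-2,a_2,\dots,a_k$ satisfy the parity condition, and we must check the inequality. It is clear if $a_2\le a_1-2$. If not, parity forces $a_1=a_2=a$, and $3a\le n$. The new largest block has size $a$; let $b$ be the size of the next. If $b\le a-2$, then $a+2b\le n-4$. If $b=a$, then $k\ge4$, so $n-3a$ is positive and even, and $a+2b\le n-2$.
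\end{proof}

\begin{example}\label{ex:three}
With three blocks, invariant spinors exist precisely for the sizes $(c,a,a)$ with $c\ge a$ and $c\equiv a\bmod2$. Suppose that $c>a$. Whichever tournament is chosen, the exponent of $\det V_2$ in $\det U$ is $\pm c\pm a\ne0$. Thus no invariant almost complex structure has trivial canonical bundle, although invariant spinors exist.

The sizes $(3,3,1)$ give an admissible flag manifold, neither symmetric nor full, with no invariant spinor.
\end{example}

In the unitary case we can also give the dimension. Equip $\C^{2n-2}$ with a symplectic form.

\begin{theorem}\label{thm:count}
Suppose that $a_i\equiv n\bmod2$ for all $i$, and let $F_1,\dots,F_k$ be general isotropic subspaces of $\C^{2n-2}$ with $\dim F_i=(n+a_i)/2$. Then $\dim\Xi(a_1,\dots,a_k)$ is the number of Lagrangian subspaces $E$ such that $\dim(E\cap F_i)\ge a_i$ for all $i$.
\end{theorem}
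\begin{proof}
We use Schur's functions $P_\mu$ and $Q_\mu$ \cite[III.8]{Mac}. Let $\delta_a=(a-1,\dots,1,0)$. In a set $X$ of $a$ variables, the $P_\mu(X)$ with at most $a$ parts are linearly independent, the others vanish, and
\begin{equation}\label{P}
P_{\delta_a}(X)=\prod_{i<j}(x_i+x_j),\qquad P_{\lambda+\delta_a}(X)=s_\lambda(X)\,P_{\delta_a}(X)
\end{equation}
for every partition $\lambda$ with at most $a$ parts.

Let $X_i$ be a set of $a_i$ variables for $\GL(V_i)$, and let $X$ be the union of these sets. The character of $\Delta(\lie n)\ot\bigotimes_i(\det V_i)^{(n-a_i)/2}$ is $P_{\delta_n}(X)/\prod_iP_{\delta_{a_i}}(X_i)$. So $\dim\Xi$ is the coefficient of $\prod s_{\lambda_i}(X_i)$ in this quotient, where $\lambda_i$ has $a_i$ parts equal to $(n-a_i)/2$. By \eqref{P}, it is the coefficient of $\prod P_{\mu_i}(X_i)$ in $P_{\delta_n}(X)$, where
\[\mu_i=\lambda_i+\delta_{a_i}=\Big(\tfrac{n+a_i}2-1,\ \tfrac{n+a_i}2-2,\ \dots,\ \tfrac{n-a_i}2\Big).\]
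The Cauchy identity $\sum_\mu P_\mu(X)Q_\mu(Y)=\prod(1+xy)/(1-xy)$ turns this into the coefficient of $Q_{\delta_n}$ in $Q_{\mu_1}\cdots Q_{\mu_k}$.

By a theorem of Pragacz \cite[\S6]{Pra}, there is a ring homomorphism to the cohomology of the Lagrangian Grassmannian of $\C^{2n-2}$ that sends $Q_\mu$ to zero if $\mu_1\ge n$, and otherwise to the class of the Schubert variety
\[\{E: \dim(E\cap F^{\,n-\mu_j})\ge j\ \text{ for each part $\mu_j$ of $\mu$}\}.\]
Here $F^\bullet$ is an isotropic flag indexed by dimension. The function $Q_{\delta_n}$ is sent to the class of a point. The parts of $\mu_i$ are consecutive integers, so its last Schubert condition implies the others, and this is the condition in the statement. General translates of Schubert varieties meet transversely \cite{Kle}.
\end{proof}

In particular, by \cite{CS}, exactly $\RT(n)$ Lagrangian subspaces of $\C^{2n-2}$ meet $n$ general isotropic subspaces of dimension $(n+1)/2$ nontrivially.

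\section{Orthogonal and symplectic flags}\label{sec:reduce}

Now let $\lie g$ be $\lie{sp}(N)$ or $\lie{so}(N)$, acting on $\C^N$, and set $\eps=1$ or $\eps=-1$ respectively. There is an orthogonal decomposition
\[\C^N=W_0\op W_1\op\dots\op W_k,\qquad W_i=V_i\op V_i^*\quad(i\ge1),\]
such that $\lie l$ is the sum of the $\gl(V_i)$ and the symplectic or orthogonal algebra of $W_0$. Again $a_i=\dim V_i$ and $a_1\ge\dots\ge a_k$, with $k\ge1$. The dimension $M$ of $W_0$ is $2m+1$ in type $B$, and $2m$ in types $C$ and $D$. In type $D$ we count $\SO(2)$ as a block $\U(1)$, so $m\ne1$.

Let $Y_i$ be $S^2V_i$ if $\eps=1$, and $\La^2V_i$ if $\eps=-1$. Then
\begin{equation}\label{n}
\Delta(\lie n)=\bigotimes_i\Delta(Y_i)\ot\bigotimes_i\Delta(V_i\ot W_0)\ot\bigotimes_{i<j}\Delta(V_i\ot W_j).
\end{equation}

On the $i$th block, the coordinates of $\rho_G-\rho_L$ equal $\frac12(a_i+\eps+M)+\sum_{j>i}a_j$, and the remaining coordinates vanish. The root lattice is $\Z^n$ in type $B$, and the sublattice of vectors with even sum in types $C$ and $D$. So in type $B$, admissibility means that every $a_i$ is even. In types $C$ and $D$, it means that every $a_i$ is odd and
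\begin{equation}\label{parity}
\sum_{i=1}^k\Big(\frac{a_i+\eps}2+m\Big)\equiv\binom k2\pmod2.
\end{equation}
The sum of the coordinates is also equal to $\frac12n(n+\eps)-\frac12m(m+\eps)$, which gives the form of \eqref{parity} used in Table \ref{tab:main}.

Consider one block $V$ of dimension $a$, with corresponding module $Y$. A \emph{signed sequence} of length $a$ is a decreasing sequence $s$ of integers whose absolute values are $1,\dots,a$ in some order if $\eps=1$, and $0,\dots,a-1$ in some order if $\eps=-1$. Parthasarathy's formula for $\Sp(a)/\U(a)$ or $\SO(2a)/\U(a)$ reads
\[\Delta(Y)=\bigoplus_sV_{\nu(s)},\qquad \nu(s)=s-\Big(\tfrac{a-1}2,\tfrac{a-3}2,\dots,\tfrac{1-a}2\Big).\]
The entry of $s$ of largest absolute value comes first or last, and $\nu(s)$ is non-increasing. Hence
\begin{equation}\label{max}
\max_i|\nu(s)_i|=\tfrac12(a+\eps).
\end{equation}
Since $\Delta(Y)$ is self-dual, \eqref{howe} shows that for any $W$
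\begin{equation}\label{R}
R_a(W):=\Delta(Y\op V\ot W)^{\gl(V)}=\bigoplus_sW[\nu(s)].
\end{equation}
In what follows, $\det W$ will always be trivial. In particular, take $W=W_0\op W_2\op\dots\op W_k$, and let $\lie l',\lie n'$ be obtained by omitting the first block. Then
\begin{equation}\label{XiR}
\Xi(G/L)=\big(R_{a_1}(W)\ot\Delta(\lie n')\big)^{\lie l'}.
\end{equation}

\begin{lemma}\label{lem:nec}
If $\Xi(G/L)\ne0$ then $N\ge3a_1+\eps$. In type $D$ with $k=1$, equality holds.
\end{lemma}
\begin{proof}
Some $W[\nu(s)]$ in \eqref{XiR} is nonzero, so \eqref{max} gives $a_1+\eps\le\dim W=N-2a_1$.

In type $D$ with $k=1$, some module $W_0(m+\nu_1,\dots,m+\nu_{a_1})$ with $\nu=\nu(s)$ has an $\lie{so}(W_0)$-invariant. By the Cartan--Helgason theorem for $\SL(2m)/\SO(2m)$ \cite[\S12.3]{GW}, each $p$ with $0<p<2m$ must then occur an even number of times among the $m+\nu_i$. But $a_1$ is odd, so $|\nu_i|=m$ for some $i$. Now \eqref{max} gives $2m\le a_1-1$, that is, $N\le3a_1-1$.
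\end{proof}

In the analogue of Lemma \ref{lem:Astep}, a block changes size by four.

\begin{lemma}\label{lem:step}
Suppose that $G/L$ is admissible, $k\ge2$, $a_1\ge4$ and $N\ge3a_1+\eps$. Then $\dim\Xi$ does not increase when $a_1$ is replaced by $a_1-4$, with $W_0$ and the other blocks unchanged.
\end{lemma}
\begin{proof}
Let $W$ be as in \eqref{XiR}, with dimension $w$. We claim that $W(p,p)$ has a nonzero $\lie l'$-invariant for every $p$. This follows at once from Lemma \ref{lem:gram}, unless $\eps=1$ and $p$ is odd.

In that case, let $\Omega$ be the symplectic form, and let $\gamma$ be the symmetric pairing on $V_2\op V_2^*$, extended by zero. Both are invariant. Choose $v\in V_2$ and $v^*\in V_2^*$ with $\gamma(v,v^*)=1$. The plane that they span has the same orthogonal complement for $\Omega$ and for $\gamma$. Let $P$ be a symplectic subspace of dimension $p-1$ in this complement. For small $\tau\ne0$, the form $\Omega+\tau\gamma$ is nondegenerate on $\C(v+v^*)\op P$, which proves the claim.

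Put $a=a_1-4$ and $t=a+\frac12(1+\eps)$. If $s$ is a signed sequence of length $a$, then
\[\tilde s=(t+3,\ t+2,\ s,\ -t,\ -t-1)\]
is one of length $a_1$, and
\[\nu(\tilde s)=(x,x,\nu(s),y,y),\qquad x=\tfrac12(a_1+\eps),\quad y=-\tfrac12(a+\eps).\]
The hypotheses ensure that $p=\frac w2+x$ and $p'=\frac w2+y$ are integers between $0$ and $w$. Applying Lemma \ref{lem:cartan} to the invariants in $W(p,p)$ and $W(p',p')$, we obtain an embedding of $\lie l'$-modules $W[\nu(s)]\subset W[\nu(\tilde s)]$. The map $s\mapsto\tilde s$ is injective, so $R_a(W)$ embeds in $R_{a_1}(W)$. The result follows from \eqref{XiR}.
\end{proof}

\section{Tournaments on the blocks}\label{sec:tour}

We keep the notation of the previous section, and write $\chi_i=\det V_i$. The plan is to choose a character inside each factor of \eqref{n} so that their product is trivial. Note that $\Delta(V_i\ot W_j)\cong\Delta(V_j\ot W_i)$, since both are the spin module of $W_i\ot W_j$.

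\begin{lemma}\label{lem:char}
Suppose that $G/L$ is admissible, and let $i,j\ge1$ be distinct.
\begin{enumerate}
\item $\Delta(Y_i)$ contains $\chi_i^{\pm(a_i+\eps)/2}$.
\item $\Delta(V_i\ot W_j)$ contains the trivial character in type $B$, and $\chi_i^{\pm1}$ in types $C$ and $D$.
\item $\Delta(V_i\ot W_0)$ contains $\chi_i^c$ for $|c|\le M/2$, provided that $c\in\frac12+\Z$ in type $B$, $c\in m+2\Z$ in type $C$, and $c=\pm m$ in type $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, take the lowest and highest exterior powers of $Y_i$. For the others, let $U$ be $W_j$ or $W_0$, with dimension $u$. By \eqref{howe},
\begin{equation}\label{rect}
\Delta(V_i\ot U)\supset\chi_i^{\,p-u/2}\ot U(\underbrace{p,\dots,p}_{a_i}),\qquad 0\le p\le u.
\end{equation}
By Lemmas \ref{lem:cartan} and \ref{lem:gram}, the last factor has an invariant if $a_i$ is even and $U$ is orthogonal, which covers type $B$. It also has one if $p$ is even and $U$ carries an invariant symplectic form. This applies to $W_j$ with $p=a_j\pm1$, and to $W_0$ in type $C$. Finally, it is trivial if $p=0$ or $p=u$.
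\end{proof}

In types $C$ and $D$, we draw an arrow $j\to i$ when the factor belonging to the pair $\{i,j\}$ is used to supply $\chi_i^{\pm1}$. A tournament with in-degrees $d_i$ thus supplies $d_i$ factors $\chi_i^{\pm1}$ at the vertex $i$, with freely chosen signs. The next lemma explains the role of \eqref{parity}.

\begin{lemma}\label{lem:scores}
Let $e_1,\dots,e_k$ be integers with $\sum e_i\equiv\binom k2\bmod2$. Any tournament of order $k$ can be modified so that $d_i\equiv e_i\bmod 2$ for all $i$, with each in-degree changing by at most one.
\end{lemma}
\begin{proof}
Since $\sum d_i=\binom k2$, an even number of vertices have the wrong parity. Divide them into pairs, and reverse the arrow within each pair.
\end{proof}

A few spaces of low rank require us to treat two factors of \eqref{n} together.

\begin{lemma}\label{lem:absorb}
In type $C$, the module $\Delta(Y_1\op V_1\ot W_2)$ contains $\chi_2^{\pm1}$ if $a_1=a_2=3$, and contains $\chi_2^{\pm2}$ if $a_1=5$ and $a_2\in\{3,5\}$.

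In type $B$, if $a_1=a_2=4$ and $M=1$, then $\Delta\big(Y_1\op V_1\ot(W_2\op W_0)\big)$ contains $\chi_2$.
\end{lemma}
\begin{proof}
We select the following summands of \eqref{R}, where $W=W_2\op W_0$ in the last row:
\[\begin{array}{lll}
s&\nu(s)&\text{summand}\\\hline
(3,2,-1)&(2,2,0)&W_2(5,5,3)\\
(5,4,3,-1,-2)&(3,3,3,0,0)&W_2(a_2+3,a_2+3,a_2+3,a_2,a_2)\\
(3,2,0,-1)&(\frac32,\frac32,\frac12,\frac12)&W(6,6,5,5)
\end{array}\]
The space $W_2$ has both a symmetric and a symplectic invariant form. By Lemma \ref{lem:gram}, each of $W_2(5,5)$, $W_2(a_2+3)$ and $W(6,6)$ has an invariant. Moreover, $W_2(a_2)=\La^{a_2}W_2$ contains $\chi_2^{\pm1}$. In the last case $W(5)\supset\La^4W_2\ot W_0$ contains both $\chi_2$ and the trivial character. Now apply Lemma \ref{lem:cartan}.
\end{proof}

\begin{theorem}\label{thm:BCD}
In types $B$, $C$ and $D$, the space $\Xi(G/L)$ is nonzero if and only if $G/L$ is admissible and $N\ge3a_1+\eps$, with equality in type $D$ when $k=1$.
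\end{theorem}
\begin{proof}
Necessity follows from Lemmas \ref{lem:adm} and \ref{lem:nec}. We prove sufficiency by induction on $N$.

\smallskip\noindent\emph{One block.} If $k=1$, the hypotheses say exactly that $c=(a_1+\eps)/2$ is allowed in the third item of Lemma \ref{lem:char}. This character cancels one from $\Delta(Y_1)$. From now on, $k\ge2$.

\smallskip\noindent\emph{A large block.} Suppose that $a_1\ge4$. Replacing $a_1$ by $a_1-4$ preserves admissibility, as well as the inequality for the first block. In type $D$ it also preserves $k$. So Lemma \ref{lem:step} and induction apply, unless $N-8<3a_2+\eps$. In terms of $u=N-2a_1-2a_2$, this exception reads
\[2a_1-a_2+u<8+\eps.\]
Its solutions $(a_1,a_2,u)$ with the correct parities are $(4,4,1)$ in type $B$; $(5,5,0)$ in type $D$; and $(5,3,0)$, $(5,5,0)$, $(5,5,2)$, $(7,7,0)$ in type $C$. After imposing \eqref{parity}, three spaces remain, all with $m=0$.
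\begin{itemize}
\item For $\Spin(17)$ with blocks $(4,4)$, take $\chi_2$ from Lemma \ref{lem:absorb}, $\chi_2^{-3/2}$ from $\Delta(Y_2)$, and $\chi_2^{1/2}$ from $\Delta(V_2\ot W_0)$.
\item For $\Sp(8)$ with blocks $(5,3)$, take $\chi_2^2$ from Lemma \ref{lem:absorb} and $\chi_2^{-2}$ from $\Delta(Y_2)$.
\item For $\Sp(11)$ with blocks $(5,5,1)$, take $\chi_2^2$ from Lemma \ref{lem:absorb}, $\chi_2$ from the arrow $3\to2$, and $\chi_3$ from the arrow $1\to3$. These cancel $\chi_2^{-3}\chi_3^{-1}$ in $\Delta(Y_2)\ot\Delta(Y_3)$.
\end{itemize}
We may therefore assume that $a_1\le3$.

\smallskip\noindent\emph{Small blocks in type $B$.} Every $a_i$ equals $2$. Take $\chi_i^{1/2}$ from $\Delta(Y_i)$, $\chi_i^{-1/2}$ from $\Delta(V_i\ot W_0)$, and the trivial character from the other factors.

\smallskip\noindent\emph{Small blocks in type $C$.} By Lemma \ref{lem:char}, it suffices to find a tournament such that
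\begin{equation}\label{need}
d_i+m\equiv\tfrac12(a_i+1)\bmod2,\qquad d_i+m\ge\tfrac12(a_i+1)
\end{equation}
for all $i$. The congruences can be arranged, by \eqref{parity} and Lemma \ref{lem:scores}. They imply the inequalities, except at a vertex with $a_i=3$ and $d_i=m=0$. If $k\ge5$, we avoid this by applying Lemma \ref{lem:scores} to a tournament whose in-degrees are all at least $2$. For $k$ odd, a regular tournament will do; for $k$ even, delete a vertex from a regular tournament of order $k+1$.

There remains the case $m=0$, $k\le4$, $a_1=3$. The hypotheses then say that $n\equiv0,3\bmod4$ and $n\ge5$, so the blocks are
\[(3,3,1),\qquad(3,3,1,1)\qquad\text{or}\qquad(3,3,3,3).\]
Choose tournaments with respective in-degrees $(0,2,1)$, $(0,2,1,3)$ and $(0,2,2,2)$. The first two are transitive, and the third consists of a source and a $3$-cycle. Then \eqref{need} holds for $i\ge2$. By Lemma \ref{lem:absorb}, the factor of the arrow $1\to2$ can be combined with $\Delta(Y_1)$ and still supply $\chi_2^{\pm1}$. No character is then left to cancel at the first vertex.

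\smallskip\noindent\emph{Small blocks in type $D$.} Let $\eta\in\{0,1\}$ be the parity of $km$. Put $p_1=m+\eta$, and $p_i=m$ for $i\ge2$. Each $a_i$ is odd, so \eqref{rect} and Lemmas \ref{lem:cartan} and \ref{lem:gram} give
\[\bigotimes_i\Delta(V_i\ot W_0)\supset\chi_1^\eta\ot\bigotimes_i\La^{p_i}W_0.\]
We claim that the product of exterior powers has an invariant. If $k$ is even, pair off the factors using the metric. If $k$ is odd, then $k\ge3$ and $p_1=2j$ is even; pair off all but the first three factors. There is an equivariant map $\La^mW_0\ot\La^mW_0\to\La^{2j}W_0$, obtained by contracting $m-j$ indices and wedging the rest. It is nonzero on two orthonormal monomials with exactly $m-j$ indices in common, and such monomials exist because $m+j\le2m$. This proves the claim, so the factors involving $W_0$ supply $\chi_1^\eta$.

By \eqref{parity} and Lemma \ref{lem:scores}, there is a tournament for which $d_1+\frac12(a_1-1)+\eta$ is even, and $d_i+\frac12(a_i-1)$ is even for $i\ge2$. Since $\frac12(a_i-1)$ is $0$ or $1$, each vertex now receives an even number of factors $\chi_i^{\pm1}$. At most one of their signs is prescribed, so the product can be made trivial.
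\end{proof}

\begin{remark}
On the full flag manifolds of types $C$ and $D$, the module $\Delta(V_i\ot W_j)$ is exactly the sum of the four characters $\chi_i^{\pm1},\chi_j^{\pm1}$. The construction therefore counts all the invariant spinors, and gives a graph-theoretic formula of the kind asked for in \cite{CS}:
\[\dim\Xi(G/T)=\sum\prod_{i=1}^n\binom{e_i}{e_i/2},\qquad e_i=d_i+\tfrac12(1+\eps).\]
The sum is over the tournaments of order $n$ for which every $e_i$ is even. For $\Sp(3)$, only the two $3$-cycles contribute, and the dimension is $16$.
\end{remark}

\section{The exceptional groups}\label{sec:exc}

We specify $L$ by a subset $I$ of the nodes of the Dynkin diagram, or by the type of the root system that $I$ generates. Admissibility means that the coefficients of $2\rho_G$ and $2\rho_L$, relative to the simple roots, agree modulo $2$.

\begin{lemma}\label{lem:list}
The admissible flag manifolds of the exceptional groups are the 26 spaces in Table \ref{tab:main}, together with the Hermitian symmetric space of $E_6$, for which $L$ has type $D_5$.
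\end{lemma}
\begin{proof}
We use the tables in \cite{Bourbaki}. If $G\ne E_7$, all the coefficients of $2\rho_G$ are even, so the same must hold on each component of $I$. Among the connected proper subdiagrams of exceptional diagrams, this is the case exactly for $A_2,A_4,A_6,C_3,D_4,D_5,E_6$. Listing the subdiagrams with such components gives the stated types.

For $E_7$, the odd coefficients of $2\rho_G$ occur at the nodes $2,5,7$, which must therefore belong to $I$. Of the fifteen proper subsets that contain them, the admissible ones are
\[\{2,5,7\},\ \{1,2,3,5,7\},\ \{2,4,5,7\},\ \{2,5,6,7\},\ \{1,2,3,5,6,7\},\ \{2,4,5,6,7\}.\]
The third and fourth are conjugate under the Weyl group of the last.
\end{proof}

One of these spaces needs a special invariant.

\begin{lemma}\label{lem:spin10}
If $S$ is a half-spin representation of $\Spin(10)$, then $\La^8(S\ot\C^2)$ contains a nonzero invariant of $\Spin(10)\times\SL(2)$.
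\end{lemma}
\begin{proof}
Identify $S^*$ with the complexification of $\mathbb O\op\mathbb O$. The equivariant quadratic map from $S^*$ to the vector representation is $(x,y)\mapsto(x\bar x,y\bar y,x\bar y)$, and the invariant quadratic form on triples $(r,t,z)$ is $z\bar z-rt$; see \cite[\S3.3]{Baez}. Let $\Gamma$ be the associated symmetric bilinear map.

On the space $S^*\op S^*$ of pairs $(\psi_1,\psi_2)$, the vector-valued $2$-form $\theta=\Gamma(d\psi_1,d\psi_2)$ is $\SL(2)$-invariant. Contracting $\theta\we\theta$ with the quadratic form gives an invariant $4$-form $q$. We shall show that $q^2\ne0$.

Restrict to $\psi_1=(x,0)$ and $\psi_2=(0,y)$, with $x,y\in\mathbb H$. Up to nonzero constants, $\theta$ becomes $(0,0,dx\we d\bar y)$, and $q$ becomes
\[\mathrm{Re}\,(dx\we d\bar y\we dy\we d\bar x)=-\mathrm{Re}\big((d\bar x\we dx)\we(d\bar y\we dy)\big)=4\sum_{i=1}^3\omega_i(x)\we\omega_i(y).\]
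Here $2\omega_i(x)$ are the three imaginary components of $d\bar x\we dx$. They satisfy $\omega_i\we\omega_j=0$ for $i\ne j$, while $\omega_1^2=\omega_2^2=\omega_3^2$ is a volume form on $\mathbb H$. So $q^2$ restricts to a volume form on $\mathbb H\op\mathbb H$.
\end{proof}

\begin{theorem}\label{thm:exc}
An exceptional flag manifold has a nonzero invariant spinor if and only if it is admissible and is not the Hermitian symmetric space of $E_6$.
\end{theorem}
\begin{proof}
On a symmetric space, none of Parthasarathy's highest weights $s-\rho_L$ vanishes, because $|s|=|\rho_G|>|\rho_L|$. It remains to produce spinors on the 26 spaces of Table \ref{tab:main}. We treat five of them directly, and obtain the others from fibrations.

When $I$ omits a single node, the coefficient of that simple root defines a grading $\lie n=\lie g_1\op\lie g_2\op\cdots$. Assign \emph{weight} $j$ to $\lie g_j$. Then $\Xi(G/L)$ consists of the $[\lie l,\lie l]$-invariants in $\La^\bullet\lie n$ of \emph{middle weight} $\frac12\sum j\dim\lie g_j$.

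\smallskip\noindent\emph{$C_3$ in $F_4$.} Here $\lie g_1$ is symplectic of dimension $14$, and $\dim\lie g_2=1$. The middle weight is $8$, and we take the fourth power of the symplectic form.

\smallskip\noindent\emph{$A_3+A_2+A_1$ in $E_7$.} The dimensions of $\lie g_1,\dots,\lie g_4$ are $24,18,8,3$. The middle weight is $48$, which is that of $\det\lie g_1\ot\det\lie g_3$.

\smallskip\noindent\emph{$D_5+A_2$ in $E_8$.} Let $E=\C^3$. As modules for $\Spin(10)\times\SL(3)$,
\[\lie g_1=S\ot E,\qquad\lie g_2=\C^{10}\ot E^*,\qquad\lie g_3=S^*,\qquad\lie g_4=E.\]
The middle weight is $\frac12(48+60+48+12)=84$. Apply Lemma \ref{lem:spin10} to a plane $\C^2\subset E$. The resulting element of $\La^8\lie g_1$ is a highest weight vector for $\SL(3)$, of weight $(4,4,0)$. It generates a copy of $S^4E^*$ on which $\Spin(10)$ acts trivially. Likewise, for a plane $\C^2\subset E^*$, the fourth power of the symplectic form of $\C^{10}\ot\C^2$ generates a copy of $S^4E$ in $\La^8\lie g_2$. So
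\[\La^8\lie g_1\ot\La^8\lie g_2\ot\det\lie g_3\ot\det\lie g_4\]
contains an invariant, and its weight is $8+16+48+12=84$.

\smallskip\noindent\emph{$D_4$ in $E_6$.} The module $\lie n$ has three summands of dimension $8$, on which the centre of $\lie l$ acts by characters $\xi$, $\zeta$ and $\xi+\zeta$. Replacing the third summand by its dual gives a module with trivial determinant, so Lemma \ref{lem:fib} applies.

\smallskip\noindent\emph{$A_4$ in $E_6$.} Let $L'\supset L$ be the Levi subgroup of type $A_5$. For $G/L'$, the module $\lie g_1=\La^3\C^6$ has a symplectic form $\omega$, and $\dim\lie g_2=1$. The middle weight is $11$. Hence $\omega^5\we\lie g_1$ is a copy of $\La^3\C^6$ in the spin module of $G/L'$ on which the centre of $\lie l'$ acts trivially.

Under $L$ we have $\C^6=V\op(\det V)^{-1}$, with $\dim V=5$. The fibre $L'/L=\mathbb{CP}^5$ has spin module $\Delta(V\ot\det V)$, whose summand of degree three is $\La^3V$. Since $\La^3\C^6$ is self-dual and also contains $\La^3V$, the product of the two spin modules has an invariant.

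\smallskip\noindent\emph{The remaining spaces.} Delete from the extended Dynkin diagram a node whose coefficient in the highest root is $3$ or $5$. By \cite{BdS}, this defines a semisimple subgroup $K$, the fixed group of an inner automorphism of that order. The eigenspaces whose eigenvalues have positive imaginary part form a module $U$ with $\lie g/\lie k=U\op U^*$. As $K$ is semisimple, $\det U$ is trivial, so $\Xi(G/K)\ne0$. This applies to
\[A_2\subset G_2,\quad A_2+\tilde A_2\subset F_4,\quad 3A_2\subset E_6,\quad A_5+A_2\subset E_7,\quad A_8,\ 2A_4,\ E_6+A_2\subset E_8.\]

By Lemma \ref{lem:fib}, the nonvanishing of $\Xi$ persists under the following replacements of a component of the root system of the isotropy group:
\[A_{2j}\rightsquigarrow A_{2j-2}\quad(A_0=\varnothing),\qquad A_5\rightsquigarrow3A_1,\qquad E_6\rightsquigarrow D_4.\]
The first two come from Theorem \ref{thm:A} with blocks $(2j-1,1,1)$ and $(2,2,2)$, and the third was established above. Starting from the subgroups $K$, they yield all the remaining types for $G_2$, $F_4$ and $E_6$. For $E_7$ they yield $A_5$, $A_2+3A_1$ and $3A_1$. For $E_8$ they yield all the remaining types except $D_5$. Finally, we obtain $A_3+A_1$ in $E_7$ and $D_5$ in $E_8$ by deleting $A_2$ from two of the cases treated directly.

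We must check that these root subsystems are conjugate to those of Lemma \ref{lem:list}. By Dynkin's classification \cite{Dynkin}, each is determined up to conjugacy by its type and its root lengths, apart from $3A_1$, $A_3+A_1$ and $A_5$ in $E_7$. In $E_7$, we obtain $K$ by deleting the node $3$, so its factor $A_5$ is $\{2,4,5,6,7\}$. The subsystem $3A_1$ is then $\{2,5,7\}$, and $A_3+A_1$ is $\{2,5,6,7\}$, as required.
\end{proof}

\end{document}
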